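\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ord}{\operatorname{ord}}

\title{Every Univariate Fewnomial Can Be Solved in Sub-linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rojas asked in 1999 whether fewnomials can be solved over the reals with a number of arithmetic operations sub-linear in the degree. For arbitrary real coefficients this has remained open from four terms on. We prove the following.
\begin{enumerate}
\item For every fixed $k$, the real roots of a $k$-nomial of degree $d$ can be counted exactly with $O(d^{1-1/(k+1)^2})$ operations. Approximating those in $[0,R]$ to within $\eps$ takes $O(\log d\,\log\log\frac R\eps)$ more. The algorithm is deterministic, allows multiple roots, and has cost independent of the coefficients.
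\item A bound of the same form holds for deciding whether two fewnomials have a common root, in characteristic zero and over finite fields.
\item A polylogarithmic algorithm for one fixed bivariate system would break the decisional Dependent-RSA assumption. A univariate algorithm polynomial in $k$ and $\log d$ would give short programs for polynomials with exponentially many integer roots.
\end{enumerate}
\end{abstract}

\section{Introduction and Main Results}

A \textbf{$k$-nomial} is a polynomial with at most $k$ terms. It has fewer than $2k$ distinct real roots, and it can be evaluated with $O(k\log d)$ operations, where $d$ is its degree. Nevertheless, the known exact methods for counting these roots, when the coefficients are arbitrary real numbers and $k\ge4$, take more than $d$ operations. We show that this cost can be lowered by a power of $d$ for every $k$.

We work in the Blum--Shub--Smale model \cite{bcss} and count field operations and comparisons. Exponents are given in binary. Implied constants may depend on $k$, and on nothing else.

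\subsection{Sub-linear Real Solving}

The following two questions are Problems 1 and 2 of \cite{rojas}, in our words.

\begin{prob}
Is there an algorithm that finds all roots in $[0,R]$ of a univariate fewnomial of degree $d$, to accuracy $\eps$, with far fewer than $d\log\log\frac R\eps$ operations?
\end{prob}
\begin{prob}
Can fewnomials be solved at a cost that grows more slowly than the degree of the complex variety they define?
\end{prob}

In \cite{rojas} the answer is shown to be yes for polynomials with one sign alternation and for binomial systems. Rojas and Ye \cite{ry} then settled trinomials. Our first theorem answers Problem 1, and the univariate case of Problem 2, for any fixed number of terms.

\begin{main}\label{main:real}
Fix $k$. There is a deterministic algorithm, with no constants other than $0$ and $1$, that does the following for every $k$-nomial $f\in\R[x]$ of degree $d\ge2$.
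\begin{enumerate}
\item[(a)] It counts the distinct roots of $f$ in $\R$, or in any given closed interval, with
\[O\big(d^{\,1-1/(k+1)^2}\big)\]
operations.
\item[(b)] Given $R\ge4\eps>0$, it finds disjoint intervals of length at most $\eps$ that cover the roots of $f$ in $[0,R]$, each containing a root, together with the number of distinct roots in each. This takes
\[O\big(d^{\,1-1/(k+1)^2}+\log d\,\log\log\tfrac R\eps\big)\]
operations.
\end{enumerate}
\end{main}

The difficulty is that a critical value of $f$ can be arbitrarily close to $0$. No bounded number of Newton steps then distinguishes two roots from one or none. An exact algebraic computation is needed, and the obvious ones take place in an algebra of dimension about $d$. We move the computation to an algebra of dimension about $d^{1-1/(k^2+2k)}$.

\begin{rem}
Main Theorem \ref{main:real} concerns arithmetic complexity, as do the two problems. It does not give sub-linear bit complexity over $\Q$. Problem 2 for general multivariate systems remains open.
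\end{rem}

\subsection{Sub-linear Degeneracy Detection}

When the number of terms is unrestricted, detecting a common root of two sparse polynomials is NP-hard \cite{plaisted}; see \cite{rojas} for consequences in elimination theory. For a fixed number of terms we obtain the following speed-up.

\begin{main}\label{main:gcd}
Let $K$ be a field of characteristic zero or a finite field. Let $f_1,f_2\in K[x]$ have degree at most $d$ and nonzero constant terms, and suppose that at most $k$ exponents occur in them altogether. Then $O(d^{1-1/(k+1)^2})$ operations in $K$ suffice to decide whether they have a common root in $\overline K$.
\end{main}

Applying this to a polynomial and its derivative, after removing powers of $x$, gives a sub-linear test for a repeated nonzero root.

\subsection{Obstructions to Polylogarithmic Algorithms}

The algorithms of \cite{rojas,ry} are polylogarithmic in $d$. Our last theorem gives two reasons not to expect this for fewnomials in general.

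\begin{main}\label{main:limit}
\mbox{}
\begin{enumerate}
\item[(a)] Suppose that one machine over $\R$ decides, for all $k$ and $d$, whether a $k$-nomial of degree $d$ has a real root in $(k\log d)^{c}$ steps, with $c$ absolute. Then for every $n$ some nonzero polynomial with at least $3^n$ distinct integer roots has a straight-line program of length $n^{O(1)}$ with complex constants.
\item[(b)] Suppose that a machine over $\R$ decides in $(\log e)^{O(1)}$ steps whether
\[x^e=u,\qquad y^e=v,\qquad y=x+1\]
has a real solution, given $u,v\in\R$ and odd $e\ge3$. Then there is a constant $C$ such that, for every such $e$ and every $\ell\ge(\log_2 e)^C$, some randomized Boolean circuit of size $\ell^{O(1)}$ behaves as follows. Given a product $N=pp'$ of two $\ell$-bit primes, it accepts every pair $(a^e,(a+1)^e)\bmod N$. Unless $p$ lies in a set of at most $2^{\ell/2}$ primes, it accepts a uniformly random pair with probability at most $2^{-\ell/2}$.
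\end{enumerate}
\end{main}

The conclusion of (b) contradicts Pointcheval's decisional Dependent-RSA assumption \cite{point}, against non-uniform adversaries and for exponents with about $\ell^{1/C}$ bits. The standard algebraic attack takes about $e$ operations \cite{cfpr}. The conclusion of (a) contradicts the Shub--Smale $\tau$-conjecture \cite{ss} in the stronger form that allows complex constants for free. Neither part rules out a polylogarithmic algorithm for univariate tetranomials.

\section{Comparison with Earlier Algorithms}

For $k\ge4$ and arbitrary real coefficients, the best earlier worst-case bound known to us is $d(\log d)^{O(1)}$, from fast Sturm sequences \cite{lr}. The faster methods restrict the input. Bastani, Hillar, Popov and Rojas \cite{bhpr} count the roots of a tetranomial in polylogarithmic time for almost all coefficients, in the sense of a log-uniform measure. Sagraloff \cite{sag} isolates the real roots of a $k$-nomial with $b$-bit integer coefficients using $O(k^3\log(db)\log d)$ rational operations; see also \cite{mei}. This is much faster than our algorithm when $b$ is moderate. It rests on a separation bound in terms of $b$, so it gives no bound for real coefficients.

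For common roots, Filaseta, Granville and Schinzel \cite{fgs} have a polylogarithmic algorithm for integer polynomials of bounded height with boundedly many terms, one of them free of cyclotomic factors. Bi, Cheng and Rojas \cite{bcr} detect common roots lying in a finite ground field in time sub-linear in the size of that field. Main Theorem \ref{main:gcd} concerns all roots in $\overline K$ and has no height condition.

\begin{ex}
The tetranomial $c_1+c_2x^{50004}+c_3x^{50005}+c_4x^{100008}$, of the kind considered in \cite{bhpr}, is the restriction of $F=c_1+c_2y+c_3xy+c_4y^2$ to the curve $y=x^{50004}$. Its roots are governed by the points where $F=0$ is tangent to a curve $y=\lambda x^{50004}$. These points are algebraic of small degree.
\end{ex}

Richardson \cite{rich} counted the roots of polynomials $F(x,x^M)$ with $F$ of small degree, and the use of tangencies goes back to Khovanskii's form of Rolle's theorem \cite{kho}. Splitting the exponents by simultaneous approximation is a known device for lacunary polynomials \cite{ffk}. For general exponents it produces an $F$ whose degree in $x$ is still large, and whose degree $q$ in $y$ is a small power of $d$. Our saving will be smaller than $q$, so we cannot afford even one operation on a large univariate polynomial for each member of a Sturm sequence in $y$. The main work is to use only $(\log d)^{O(1)}$ such operations, on degenerate inputs as well as on generic ones.

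\section{Proving Main Theorem \ref{main:real}}

We use three standard facts.

\begin{description}
\item[Fast arithmetic.] Products, remainders, gcds and the list of Euclidean quotients of polynomials of degree at most $n$ cost $n(\log n)^{O(1)}$ operations, with branching only on zero tests \cite[Ch.~8--11]{vzgg}. By the Sturm--Tarski theorem \cite[Ch.~2]{bpr}, if $U(\alpha)U(\beta)\ne0$, the same cost gives the sum of $\sgn Z(x)$ over the distinct roots $x\in(\alpha,\beta)$ of $U$ (see also \cite{lr}).
\item[Subresultants.] Let $A,B$ be polynomials in $y$ of degree $n$. For $0\le j<n$, the $j$th subresultant has degree at most $j$, and its coefficients are determinants of order at most $2n$ in those of $A$ and $B$. The degree of $\gcd(A,B)$ is the least $j$ for which the coefficient of $y^j$ in the $j$th subresultant is nonzero, or $n$ if there is none. In the first case that subresultant is a gcd \cite[Ch.~4 and 8]{bpr}.
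\item[Quantifier elimination.] Say that a real semialgebraic set has \textbf{size $T$} if it is defined by a first-order formula with $O(1)$ variables, whose polynomials have integer coefficients and have number, degree and bit size $2^{O(T)}$. Such a set has a quantifier-free description with the same bounds \cite[Thm.~14.16]{bpr}. Hence, if it has empty interior, it lies in the zero set of a nonzero integer polynomial of degree and bit size $2^{O(T)}$.
\end{description}

We may assume that $d$ is large and that
\[f=\sum_{j=1}^kc_jx^{a_j},\qquad 0=a_1<\dots<a_k=d,\qquad c_j\ne0 .\]
By the substitution $x\mapsto-x$ and Cauchy's root bounds, it is enough in (a) to find the number $N$ of distinct roots in an interval $[\alpha,\beta]$ with $0<\alpha<\beta$. We write $z=(c_1,\dots,c_k,\alpha,\beta)$ for the real input.

\subsection{Lifting to the Plane}\label{sec:lift}

Put $\sigma=\lceil d^{1/(k^2+2k)}\rceil$ and $\Delta=d/\sigma$. By Dirichlet's theorem there are integers $1\le q\le\sigma^{k-2}$ and $0\le p_j\le q$ with
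\[|qa_j/d-p_j|\le1/\sigma,\qquad p_1=0,\qquad p_k=q.\]
We find them by trying every $q$. Set
\[M=\lfloor d/q\rfloor,\qquad r=\lceil d/(q\sigma)\rceil+q,\qquad s_j=a_j-Mp_j+r.\]
Since $a_j-Mp_j=\frac dq(qa_j/d-p_j)+(\frac dq-M)p_j$, we have $0\le s_j\le2r$. Since $(k-2)(k+4)<k^2+2k$, we also have
\begin{equation}\label{eq:sizes}
q^{k+4}=O(\Delta),\qquad qr=O(\Delta),\qquad 2\le 2r<M .
\end{equation}
Call a computation \textbf{cheap} if it costs $\Delta(\log d)^{O(1)}$. This is $O(d^{1-1/(k+1)^2})$. Define
\[F(x,y)=\sum_jc_jx^{s_j}y^{p_j},\qquad g(x)=F(x,x^M)=x^rf(x),\qquad \theta=x\,\partial_x+My\,\partial_y .\]
The operator $\theta$ multiplies each monomial by a scalar and annihilates $y/x^M$. On the curve $y=x^M$ it restricts to $x\,d/dx$.

\begin{lemma}\label{lem:elim}
Let $e_1,\dots,e_m\in[0,2r]$ be integers, with $m=O(1)$. Let $A,B$ have degree $O(q)$ in $y$ and be sums of $O(1)$ terms $cx^ey^p$, where each $e$ is a sum of $O(1)$ of the $e_i$. Then every coefficient of every subresultant of $A,B$ with respect to $y$ has degree $O(\Delta)$ in $x$. Its list of nonzero terms can be found with $q^{m+3}(\log d)^{O(1)}$ operations.
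\end{lemma}
\begin{proof}
Replace each $x^{e_i}$ by a variable $w_i$. The coefficient becomes a determinant of order $O(q)$, of degree $O(q)$ in $w$. Evaluate it by Gaussian elimination on a grid of $O(q^m)$ points, and interpolate one variable at a time. Then substitute $w_i=x^{e_i}$ and collect terms. The degree in $x$ is $O(qr)$.
\end{proof}

\subsection{Computing a Small Enough Perturbation}

We want to perturb $F$ without losing track of $N$. How small the perturbation must be depends on $z$. To find out, we run the following procedure and record the numbers that it tests.

\begin{enumerate}
\item Test $c_1,\dots,c_k,g(\alpha),g(\beta)$ against zero.
\item Both $F$ and $\theta F$ have degree $q$ in $y$. Let $\Lambda_j(x)$ be the coefficient of $y^j$ in their $j$th subresultant, and put $\Lambda_q=1$. Find the least $j$ with $\Lambda_j\not\equiv0$. Multiply $\Lambda_j$ by the leading coefficients in $y$ of $F$ and $\theta F$, and remove the largest power of $x$. Call the result $E(x)$.
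\item Compute the squarefree part $E_0$ of $E$, and $E_i=\gcd(E_{i-1},g^{(i-1)})$ for $1\le i<k$.
\end{enumerate}

Step 2 uses Lemma \ref{lem:elim} at most $q$ times with $m=k$. In step 3 we first reduce the $k$-nomial $g^{(i-1)}$ modulo $E_{i-1}$ by repeated squaring. So the procedure is cheap. Let $T$ be a bound of the form $\Delta(\log d)^{O(1)}$ on its number of steps.

The procedure branches on $z$ only through zero tests. Call two inputs with the same exponents \textbf{alike} if all these tests have the same outcomes. Alike inputs have the same $j$, the same power of $x$ removed, and the same $\deg E$ and $\deg E_i$. A nonzero root of a $k$-nomial has multiplicity less than $k$, by a Vandermonde determinant. Therefore
\begin{equation}\label{eq:mult}
\sum_{E(\xi)=0}\ord_\xi g=\sum_{i=1}^{k-1}\deg E_i,
\end{equation}
where the first sum is over distinct complex roots.

\begin{lemma}[Roots do not collide]\label{lem:collide}
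Let $z_\nu\to z$, with all these inputs alike. Let $\xi\in\C\setminus\{0\}$ be a root of $g_z$. Then, in a sufficiently small disc around $\xi$, the polynomial $g_{z_\nu}$ has exactly one distinct root for all large $\nu$.
\end{lemma}
\begin{proof}
The polynomials $E_{z_\nu}$ converge to $E_z$ and have the same degree and the same number of distinct roots. So each root $\xi'$ of $E_z$ is the limit of exactly one root $\xi'_\nu$ of $E_{z_\nu}$. For large $\nu$ we have $\ord_{\xi'_\nu}g_{z_\nu}\le\ord_{\xi'}g_z$. By \eqref{eq:mult} the two sides have the same sum over $\xi'$, so equality holds for each $\xi'$. By Hurwitz's theorem, this proves the lemma when $E_z(\xi)=0$.

Suppose $E_z(\xi)\ne0$. For $x$ near $\xi$, and for the input $z$ or $z_\nu$ with $\nu$ large, the monic gcd $H$ of $F(x,\cdot)$ and $\theta F(x,\cdot)$ has degree $j$. It is the $j$th subresultant divided by $\Lambda_j$, or $F$ made monic if $j=q$. Its coefficients are therefore holomorphic in $x$ and continuous in the input. Let $\varphi(x)$ and $\psi(x)$ be the values of $F/H$ and $\theta F/H$ at $y=x^M$. They have no common zero, and
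\[xg'/g=\psi/\varphi .\]
The poles of $g'/g$ are simple and are exactly the roots of $g$. So near $\xi$ the zeros of $\varphi$ are simple and are exactly the distinct roots of $g$. Now apply Hurwitz's theorem to $\varphi_{z_\nu}\to\varphi_z$.
\end{proof}

The next lemma turns a compactness statement into a number that can be computed by $O(T)$ squarings.

\begin{lemma}\label{lem:small}
Let $\mu:(0,1]\to(0,1]$ be nondecreasing, with graph of size $T$. Then $\mu(t)>(t/2)^{2^{CT}}$ for all $t$, where the integer $C$ depends only on the constants implied in ``size $T$''.
\end{lemma}
\begin{proof}
The graph lies in the zero set of a nonzero integer polynomial $\Phi(t,\mu)$ of degree at most $D$ and with coefficients of absolute value below $2^D$, where $D=2^{O(T)}$. Since $\mu>0$, we may assume $\Phi(t,0)\not\equiv0$. For $t\le2^{-D-2}$ the lowest term of $\Phi(t,0)$ dominates, so
\[t^D/2\le|\Phi(t,0)|=|\Phi(t,0)-\Phi(t,\mu(t))|\le(D+1)^22^D\mu(t).\]
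For general $t$ use $\mu(t)\ge\mu(2^{-D-2}t)$.
\end{proof}

Put $W(x)=(x-\alpha)(\beta-x)$. For $\delta,\eta>0$ and $u\in[0,\frac12]^4$ define
\begin{equation}\label{eq:P}
P=W\,(F^2-\delta)+\eta\,b_u,\qquad b_u=1+y^{2q+2}+u_1+u_2y+(u_3+u_4y)\,x/\beta .
\end{equation}
On the strip $[\alpha,\beta]\times\R$ we have $b_u\ge1+y^{2q+2}-|y|>0$.

\begin{lemma}\label{lem:perturb}
One can cheaply compute $\delta,\eta>0$ such that, for every $u\in[0,\frac12]^4$, the polynomial $P(x,x^M)$ has exactly $2N$ zeros in $[\alpha,\beta]$, all simple.
\end{lemma}
\begin{proof}
For $t\in(0,1]$ let $K_t$ be the set of inputs $z'$ alike to $z$ such that
\begin{itemize}
\item the coordinates of $z'$ have absolute value at most $1/t$, and $\alpha'\ge t$, $\beta'-\alpha'\ge t$;
\item every nonzero number that the procedure tests or divides by has absolute value at least $t$.
\end{itemize}
Induction along the computation shows that $K_t$ is closed, hence compact. It grows as $t$ decreases. Each computed number is a ratio of integer polynomials in $z'$ of degree and bit size $2^{O(T)}$, so $\{(t,z'):z'\in K_t\}$ has size $T$. By taking a minimum of the recorded numbers and of $1$, $\alpha$, $\beta-\alpha$, $1/\|z\|_\infty$, we compute $\tau$ with $z\in K_\tau$.

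\emph{Choice of $\delta$.} Call $x$ \emph{special} for $z'$ if it is an endpoint of $[\alpha',\beta']$ or a critical point of $g_{z'}$ in that interval. Let $\mu_1(t)$ be the infimum of $1$ and all nonzero values $g_{z'}(x)^2$, with $z'\in K_t$ and $x$ special.

We claim that $\mu_1(t)>0$. Endpoint values are tested, so they cannot tend to $0$. Otherwise we would have $z_\nu\to z_\infty$ in $K_t$ and critical points $x_\nu\to\xi>0$ with $0\ne g_{z_\nu}(x_\nu)\to0$. Let $m\ge1$ be the multiplicity of $\xi$ as a root of $g_{z_\infty}$. By Lemma \ref{lem:collide}, $g_{z_\nu}$ has a single root near $\xi$, of multiplicity $m$. That root accounts for all $m-1$ zeros of $g_{z_\nu}'$ near $\xi$. So it equals $x_\nu$, a contradiction.

By Lemma \ref{lem:small}, $\delta(t):=(t/2)^{2^{CT}}<\mu_1(t)$ for all $t$. We take $\delta=\delta(\tau)$.

\emph{Choice of $\eta$.} For $z'\in K_t$, the polynomial $W(g^2-\delta(t))$ has only simple zeros in $[\alpha',\beta']$, because $g^2\neq\delta(t)$ at special points. Let $\mu_2(t)$ be the infimum of $1$ and all $\eta'\ge0$ for which
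\[W\,(g^2-\delta(t'))+\eta'\,b_u(x,x^M)\]
has a multiple zero in $[\alpha',\beta']$ for some $t'\in[t,1]$, $z'\in K_{t'}$ and $u\in[0,\frac12]^4$. These data range over a compact set, so $\mu_2(t)>0$. Lemma \ref{lem:small} applies again and gives $\eta=(\tau/2)^{2^{C'T}}<\mu_2(\tau)$. Computing $\delta$ and $\eta$ takes $O(T)$ squarings.

\emph{The number of zeros.} Each component of $\{x\in[\alpha,\beta]:g^2<\delta\}$ contains exactly one root of $g$. Indeed, the minimum of $g^2$ on the component is attained at a special point, so it is $0$. Two roots in one component would be separated by a critical point with $0<g^2<\delta$. Hence $W(g^2-\delta)$ is negative on exactly $N$ open subintervals of $[\alpha,\beta]$, with disjoint closures and a simple zero at each end. Since $b_u>0$, adding $\eta'b_u$ with $\eta'>0$ small leaves exactly two zeros for each of them, and no others in $[\alpha,\beta]$. As $\eta'$ increases to $\eta$, the zeros stay simple and the values at $\alpha,\beta$ stay positive. So their number remains $2N$.
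\end{proof}

\subsection{Counting on a Smooth Curve}

Write $\zeta=(z,\delta,\eta)\in\R^{k+4}$. Call $u$ \textbf{bad} for $\zeta$ if the system $P=\theta P=0$ has one of the following in $\C^2$:
\begin{enumerate}
\item[(B1)] a solution with $x\in\{\alpha,\beta\}$;
\item[(B2)] a solution with $x\ne0$ and $\partial_yP=0$;
\item[(B3)] a solution with $x\ne0$ and $\theta^2P=0$;
\item[(B4)] two distinct solutions with the same $x\ne0$.
\end{enumerate}

The next lemma is an instance of the method of witness sequences \cite[Ch.~7]{bcss}, \cite{koiran}.

\begin{lemma}\label{lem:generic}
With $O(\log d)$ operations one can compute $2k+9$ points of $[0,\frac12]^4$ such that, for every $\zeta$ with $0<\alpha<\beta$ and $\eta\ne0$, at most $k+4$ of them are bad.
\end{lemma}
\begin{proof}
We first show that for fixed $\zeta$ the bad $u$ form a set of dimension at most $3$. Varying $u$ over $\C^4$ adds to $P$ an arbitrary $h$ in the span of $1,x,y,xy$. It suffices to check, in each case, that the number of independent linear conditions on $h$ exceeds the dimension of the space of points involved.

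In (B1) the point has dimension $1$, and the values of $h,\theta h$ are independent, as $h=1,x$ shows. The same applies to (B3) when $y=0$. In (B2), and in (B3) with $y\neq0$, the point has dimension $2$. The three conditions, applied to $h=1,x,y$, have determinants $x$ and $(M^2-M)xy$ respectively. In (B4) the points $(x_0,y_1),(x_0,y_2)$ have dimension $3$. Write $h=h_0(y)+(x-x_0)h_1(y)$ with $h_0,h_1$ affine. At these points $h=h_0(y_i)$ and $\theta h=My_ih_0'+x_0h_1(y_i)$, which gives four independent conditions.

Let $s=k+5$. The $s$-tuples of real points that are all bad for a common $\zeta$ form a set of dimension at most $(k+4)+3s<4s$. This set has size $\log d$. So it lies in the zero set of a nonzero integer polynomial $\Phi$ of degree at most $D$, with coefficients of absolute value below $2^D$, where $D=d^{O(1)}$.

Choose a power of two $L=d^{O(1)}$ with $L>D+4s\log_2(D+1)$. Use the numbers $2^{-L^i}$, $1\le i\le4(2k+9)$, as the coordinates of our points. At any $4s$ of these numbers, distinct monomials of $\Phi$ take distinct values $2^{-Le}$ with $e$ an integer. The largest monomial present therefore outweighs all the others, and $\Phi\ne0$. So no $s$ of our points are all bad.
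\end{proof}

\begin{lemma}\label{lem:count}
Take $\delta,\eta$ from Lemma \ref{lem:perturb}, and let $u\in[0,\frac12]^4$ not be bad. Then $N$ can be computed cheaply.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the real curve $P=0$ in the strip $[\alpha,\beta]\times\R$. On the two edges of the strip $P>0$, and $P\to+\infty$ as $|y|\to\infty$. So $\Gamma$ is compact and lies in the interior. A singular point would satisfy (B2). Hence $\Gamma$ is a union of smooth circles.

Use $\log x$ and $\lambda=y/x^M$ as coordinates. Then $\theta$ is the derivative in $\log x$, and $\partial_\lambda P=x^M\partial_yP$. The critical points of $\lambda$ on $\Gamma$ are the solutions of $P=\theta P=0$. At such a point $\Gamma$ is locally the graph of a function $\lambda(\log x)$, with second derivative $-\theta^2P/(x^M\partial_yP)\ne0$. So the point is a local maximum if $\theta^2P\cdot\partial_yP>0$, and a local minimum otherwise. Also $\lambda\ne1$ there, since $P(x,x^M)$ has only simple zeros.

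Maxima and minima alternate on each circle. The arc between a minimum and an adjacent maximum meets $\lambda=1$ exactly $\frac12[\sgn(\lambda_{\max}-1)-\sgn(\lambda_{\min}-1)]$ times. Each critical point lies on two arcs. Summing over the arcs and using Lemma \ref{lem:perturb} gives
\begin{equation}\label{eq:count}
2N=\sum_{\substack{P=\theta P=0,\ \ (x,y)\in\R^2\\ \alpha<x<\beta}}\sgn\Xi(x,y),\qquad \Xi=(y-x^M)\cdot\partial_yP\cdot\theta^2P .
\end{equation}

Both $P$ and $\theta P$ have degree $2q+2$ in $y$, with nonzero constant leading coefficients. Let $U(x)$ be their resultant and $V_1(x)y+V_0(x)$ their subresultant of index $1$. Lemma \ref{lem:elim}, with the $k+1$ integers $1,s_1,\dots,s_k$, computes $U,V_0,V_1$ cheaply and bounds their degrees by $O(\Delta)$.

Since (B1) fails, $U(\alpha)U(\beta)\ne0$. Since (B2) and (B4) fail, at each root $x_0\in(\alpha,\beta)$ of $U$ the gcd of $P(x_0,\cdot)$ and $\theta P(x_0,\cdot)$ has degree exactly $1$. Thus $V_1(x_0)\ne0$, and the only solution above $x_0$ is the real number $y=-V_0(x_0)/V_1(x_0)$. The degree of $\Xi$ in $y$ is at most $4q+4$. So \eqref{eq:count} is the sum, over the roots of $U$ in $(\alpha,\beta)$, of the sign of the polynomial
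\[Z=V_1^{4q+4}\,\Xi(x,-V_0/V_1).\]
As $\Xi$ has $O(1)$ terms, $Z\bmod U$ is obtained with $O(\log d)$ multiplications modulo $U$. One Sturm--Tarski query finishes the computation.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:real}(a)]
Compute $\delta$ and $\eta$. Run the algorithm of Lemma \ref{lem:count} for each of the $2k+9$ points of Lemma \ref{lem:generic}, returning $0$ if $U(\alpha)U(\beta)=0$. Every run is cheap, and at least $k+5$ runs return $N$. Output the majority value.
\end{proof}

\subsection{Approximating the Roots}

It remains to cover the roots by $O(1)$ short intervals, some of which may contain no root. As in \cite{sag}, we follow the chain of derivatives in Descartes' rule, and as in \cite{rojas,ry} we combine bisection with Newton's method. Put
\[f_0=f,\qquad h_i=x^{-a_i}f_{i-1},\qquad f_i=x^{a_i+1}h_i'\qquad(1\le i<k).\]
Then $f_i$ has exponents $a_{i+1},\dots,a_k$, and $f_{k-1}$ is a monomial.

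\begin{lemma}\label{lem:double}
Let $1\le i<k$, and suppose $f_i,\dots,f_{k-1}$ have no zero in a bounded open interval $I\subset(0,\infty)$. Put $\rho(x)=\min\{x/d,\operatorname{dist}(x,\partial I)\}$. Then $|h_i''/h_i'|\le C/\rho$ on $I$, where $C\geq 1$ depends only on $k$.
\end{lemma}
\begin{proof}
Since $h_i'=x^{-a_i-1}f_i$, it suffices to show $|f_i'/f_i|=O(1/\rho)$. This is clear for $i=k-1$. Suppose it holds for $i$, and that $f_{i-1}$ also has no zero in $I$. The function $\rho$ is $1$-Lipschitz, so $|h_i'|$ varies by a bounded factor within distance $\rho(x)/2$ of $x$. Move that distance in the direction in which $|h_i|$ decreases. As $h_i$ does not vanish, we get $|h_i(x)|\ge c\,\rho(x)|h_i'(x)|$ with $c=c(k)>0$. Finally $f_{i-1}'/f_{i-1}=h_i'/h_i+a_i/x$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:real}(b)]
Let $\eps'$ be $\eps$ divided by a large constant depending on $k$. We construct, by downward induction on $i$, a family of $O(1)$ closed intervals of length at most $\eps'$ that covers the zeros of $f_i,\dots,f_{k-1}$ in $[0,R]$. For $i=k-1$ take $[0,\eps']$ and $\{R\}$.

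Given the family for $i\ge1$, let $I=(A,B)$ be a component of its complement in $[0,R]$. On $I$ the function $h_i$ is strictly monotone. It has no root there unless $h_i(A)h_i(B)<0$, and in that case it has one root $\xi$, which we locate as follows.

One evaluation at the midpoint finds an endpoint of $I$ nearest to $\xi$. Next do a binary search on the exponent $j$ over the points at distance $2^{-j}(B-A)$ from that endpoint. After $O(\log\log\frac R\eps)$ evaluations, either $\xi$ is within $\eps'$ of the endpoint, and we are done, or we have an interval $J\ni\xi$ of some length $\ell$ at distance at least $\ell$ from $\partial I$. On $J$ we have $\rho\ge\ell/d$.

Now $O(\log d)$ bisections give a point within $\ell/(40Cd)$ of $\xi$. Within that distance of $\xi$, Lemma \ref{lem:double} gives $|h_i''/h_i'|\le\Lambda:=2Cd/\ell$. The errors $e_n$ of Newton's method therefore satisfy $\Lambda e_0\le1/20$ and $e_{n+1}\le\Lambda e_n^2$. They fall below $\eps'/2$ in $O(\log\log\frac R\eps)$ steps. We add the resulting interval to the family.

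Each evaluation costs $O(\log d)$, so the whole construction costs $O(\log d\,(\log d+\log\log\frac R\eps))$. Finally, merge overlapping intervals and intersect them with $[0,R]$. Count the roots of $f$ in each by part (a), and discard those with no root.
\end{proof}

\section{Proving Main Theorem \ref{main:gcd}}

We may assume that $d$ is the larger of the two degrees. Apply Section \ref{sec:lift} to the union of the two sets of exponents. This gives $F_1,F_2\in K[x,y]$ with $F_i(x,x^M)=x^rf_i$ and $\deg_xF_i\le2r<M$. Neither is divisible by $y$, because $f_i(0)\ne0$.

If some $F_i$ does not involve $y$, let $U=F_i$. Otherwise let $U$ be the resultant of $F_1,F_2$ with respect to $y$, computed as in Lemma \ref{lem:elim}. If $K$ is too small to contain the interpolation nodes, use an extension with $O(q^2)$ elements, found by exhaustive search. This costs only a factor $(\log d)^{O(1)}$. In all cases $\deg U=O(\Delta)$ and $U$ lies in the ideal $(F_1,F_2)$.

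Suppose $U\ne0$. Every common root of $f_1,f_2$ is a root of $U$. So it suffices to compute $\gcd(U,\,f_1\bmod U,\,f_2\bmod U)$, which is cheap.

Suppose $U=0$. Then $F_1,F_2$ share an irreducible factor $H$ of positive degree in $y$. It is not divisible by $y$, so it has at least two terms. As $\deg_xH<M$, the polynomial $H(x,x^M)$ also has at least two terms. It therefore has a nonzero root, which is a common root of $f_1$ and $f_2$. \qed

\section{Proving Main Theorem \ref{main:limit}}

We use the familiar fact that a decision procedure must compute an equation for the boundary it decides; compare \cite{ss,bcss}.

\begin{lemma}\label{lem:path}
Let $\mathcal H\subset\Omega\times\R$ be the graph of an analytic function on a connected open set $\Omega\subset\R^m$. Suppose a machine halts within $T$ steps on $\Omega\times\R$ and accepts exactly $\mathcal H$. Then some nonzero polynomial $\Psi$ vanishing on $\mathcal H$ has a division-free straight-line program of length $O(T)$ using the constants of the machine.
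\end{lemma}
\begin{proof}
There are finitely many computation paths. Along each, keep numerators and denominators separately. Consider those that are nonzero as polynomials. If none vanished identically on $\mathcal H$, then by analyticity some point of $\mathcal H$ would be a zero of none of them. The path would be constant near that point, so the machine would accept an open set.
\end{proof}

\begin{proof}[Proof of (a)]
As in Plaisted's reductions \cite{plaisted}, we use roots of unity of highly composite order. Let $p_1,\dots,p_n$ now be the first $n$ odd primes, and let $m=\prod p_i$. Put
\[g_c(x)=\sum_{i=1}^n\sum_{l=0}^{p_i-1}c_{il}\,x^{lm/p_i},\qquad f=(x^m-u)^2+(g_c(x)-v)^2 .\]
This $f$ has $n^{O(1)}$ terms, and $\log m=O(n\log n)$. For $u>0$ it has a real root exactly when $v=g_c(u^{1/m})$. Lemma \ref{lem:path} gives $\Psi(u,c,v)\ne0$, with a program of length $n^{O(1)}$, such that $\Psi(w^m,c,g_c(w))=0$ identically in $w$ and $c$.

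Fix $w\ne0$ with $\Psi(w^m,\cdot,\cdot)\not\equiv0$. Then $\Psi(w^m,c,v)$ vanishes at $v=g_c(\omega w)$ for every $m$th root of unity $\omega$. Let $\omega_i$ be a primitive $p_i$th root of unity, and put
\[y_{ij}=\sum_lc_{il}\,w^{lm/p_i}\omega_i^{jl}\qquad(0\le j<p_i).\]
The linear map $c\mapsto y$ is invertible over $\C$. By the Chinese remainder theorem, the numbers $g_c(\omega w)$ are the $m$ sums $\sum_iy_{i,j_i}$. Integer vectors are Zariski dense. So we can choose $c\in\C^{\sum p_i}$ such that $y$ is an integer vector, these sums are distinct, and $\Psi(w^m,c,v)\not\equiv0$ as a polynomial in $v$. This polynomial has at least $m\ge3^n$ integer roots.
\end{proof}

\begin{proof}[Proof of (b)]
For $u>0$ the system is solvable exactly when $v=(u^{1/e}+1)^e$. Lemma \ref{lem:path} gives $\Psi(u,v)\ne0$, with a program of length $T=(\log e)^{O(1)}$, such that $\Psi(a^e,(a+1)^e)=0$ identically in $a$.

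The constants of the machine lie in a fixed finite extension of a field $\Q(t_1,\dots,t_s)$ of rational functions. Write each computed value in a basis of this extension, over a common denominator. One operation then becomes $O(1)$ ring operations in $\mathbb Z[t,u,v]$. Some coordinate $\Psi_0(t,u,v)$ of $\Psi$ is nonzero. It has a constant-free program of length $O(T)$, and $\Psi_0(t,a^e,(a+1)^e)=0$ identically.

The circuit picks $t$ at random modulo $N$ and accepts $(u,v)$ if $\Psi_0(t,u,v)\equiv0\pmod N$. It accepts every pair $(a^e,(a+1)^e)$. The degree of $\Psi_0$ and the bit size of its coefficients are $2^{O(T)}$, which is at most $2^{\ell/2-1}$ when $C$ is large. So at most $2^{\ell/2}$ primes divide all its coefficients. For any other $\ell$-bit prime $p$, the Schwartz--Zippel lemma bounds the probability of a zero modulo $p$ at a random point by $2^{\ell/2-1}/p\le2^{-\ell/2}$.
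\end{proof}

\end{document}
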